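\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Circ}{\operatorname{Circ}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Sharp Log-Concavity of Conic Intrinsic Volumes}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $C\subseteq\R^n$ be a closed convex cone. Fu and Wang showed that its
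conic intrinsic volumes satisfy $v_k^2\ge\rho_k\rho_{n-k}v_{k-1}v_{k+1}$
with explicit constants $\rho_l>1$. Whenever the right-hand side is
positive, we prove the stronger inequality
\[
 \bigl(1-R_k(C)\bigr)\,v_k(C)^2\ge\rho_k\rho_{n-k}v_{k-1}(C)v_{k+1}(C),
 \qquad 1\le k\le n-1,
\]
where $R_k(C)$ is an explicit multiple of the squared Wasserstein distance
between two consecutive curvature measures of $C$ or of its polar. The
remainder is positive unless $2\le k\le n-2$ and $C$ is circular, which
settles the equality cases. For $k=1$ and $k=n-1$ we also find the optimal
bound for the outermost ratio of intrinsic volumes in terms of the adjacent
ratio. It is a quadratic Minkowski inequality on the sphere, with equality
exactly for caps. The proofs apply the Alexandrov--Fenchel inequality to
radial perturbations, inner parallel bodies and projections.
\end{abstract}

\section{Introduction}
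The conic intrinsic volumes $v_0(C),\ldots,v_n(C)$ of a closed convex cone
$C\subseteq\R^n$ are the coefficients of its Steiner formula. They are
nonnegative, sum to one, and govern the probability that randomly rotated
cones meet; see \cite{ALMT,McCoyTropp,SchneiderCones}. Amelunxen
\cite[Conjecture~4.4.16]{AmelunxenThesis} conjectured that they form a
log-concave sequence. Fu and Wang \cite[Theorem~1.1]{FuWang} proved this in
the form
\begin{equation}\label{eq:FW}
 v_k(C)^2\ge\rho_k\rho_{n-k}v_{k-1}(C)v_{k+1}(C),\qquad
 \rho_l=\frac{l+1}{l}\,\frac{\omega_{l-1}\omega_{l+1}}{\omega_l^2},
\end{equation}
for $1\le k\le n-1$, where $\omega_j$ is the volume of the unit ball $B^j$.
Kabluchko \cite{Kabluchko} has since used their theorem to obtain a local
limit theorem.

Let $C^\circ$ be the polar cone, $A=C\cap B^n$ and $D=C^\circ\cap B^n$.
Inequality \eqref{eq:FW} is the Alexandrov--Fenchel inequality
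$W_k^2\ge W_{k-1}W_{k+1}$ for the mixed volumes
\begin{equation}\label{eq:TK}
 W_j:=V(A[j],D[n-j])=\frac{\omega_j\omega_{n-j}}{\binom nj}\,v_j(C),
\end{equation}
in which brackets denote repetition. Identity \eqref{eq:TK} is due to
Takemura and Kuriki \cite[Theorem~2.1]{TakemuraKuriki}; see
\cite[Section~3]{FuWang} for arbitrary closed convex cones.

Several related results are known for smooth convex domains in the sphere.
There the case $k=n-1$ of \eqref{eq:FW} is an inequality of Reilly
\cite{Reilly}, and no cap smaller than a hemisphere attains equality in it.
Xia \cite{Xia} and Xu \cite{Xu} proved three-term inequalities that caps do
attain, but for curvature integrals weighted by the cosine of the distance
to a base point. Luo, Wei and Zhou \cite{LWZ} established the sharp
comparisons between any two spherical quermassintegrals. The present paper
sharpens the unweighted three-term inequality \eqref{eq:FW} at every index,
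without regularity assumptions.

Write $\Sph$ for the unit sphere of $\R^n$ and $\Pi_C$ for the nearest point
map of $C$. For $u\notin C^\circ$ put $x(u)=\Pi_Cu/\|\Pi_Cu\|$. The local
Steiner formula
\begin{equation}\label{eq:local}
 \vol_n\{u\in(tA+sD)\setminus C^\circ:x(u)\in\beta\}
 =\sum_{j=1}^n\binom nj t^js^{n-j}\Phi_j(\beta),\qquad t,s>0,
\end{equation}
defines measures $\Phi_j$ on $C\cap\Sph$ of total mass $W_j$. Up to
normalization they are the curvature measures of $C$; we construct them in
Section~\ref{sec:local}. When $v_j(C)>0$, set
\[
 \mu_j=\mu_j(C)=\Phi_j/W_j\quad(j\ge1),\qquad
 \nu_j=\mu_{n-j}(C^\circ)\quad(j\le n-1).
\]
For polyhedral $C$, the measure $\mu_j$ is the law of the direction of the
projection of a standard Gaussian vector onto $C$, given that this projection
lies in the relative interior of a $j$-face. The Wasserstein distance is
$d_W(\mu,\mu')=\sup_g\int g\,d(\mu-\mu')$, where $g$ runs over the functions
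on $\Sph$ that are $1$-Lipschitz for the geodesic distance.

\begin{theorem}[Log-concavity with a remainder]\label{thm:remainder}
Let $C\subseteq\R^n$ be a closed convex cone, $1\le k\le n-1$, and
$v_{k-1}(C)v_{k+1}(C)>0$. Then
\begin{equation}\label{eq:main}
 \bigl(1-R_k(C)\bigr)\,v_k(C)^2\ge\rho_k\rho_{n-k}v_{k-1}(C)v_{k+1}(C),
\end{equation}
where
\[
 R_k(C)=\max\bigl\{k\,d_W(\mu_k,\mu_{k+1})^2,\
                   (n-k)\,d_W(\nu_k,\nu_{k-1})^2\bigr\}.
\]
\end{theorem}

A cone is \emph{circular} if it equals
$\Circ(\xi,\alpha)=\{z:\ip z\xi\ge\|z\|\cos\alpha\}$ for some $\xi\in\Sph$
and $0<\alpha<\pi/2$. We omit $\xi$ when it plays no role. For $n\ge3$ put
\[
 F(\alpha)=\frac{n-1}{\sin^{n-2}\alpha}\int_0^\alpha\sin^{n-2}\theta\,d\theta .
\]
Then $F(\alpha)<\tan\alpha$, and $\tan\alpha/F(\alpha)\to\infty$ as
$\alpha\to\pi/2$.

\begin{theorem}[The sharp inequality at the ends]\label{thm:end}
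Let $n\ge3$ and let $C\subseteq\R^n$ be a closed convex cone with
$v_{n-2}(C)v_n(C)>0$. Define $\alpha\in(0,\pi/2)$ by
$\tan\alpha=\frac{(n-1)\omega_{n-1}v_{n-1}(C)}{\pi\omega_{n-2}v_{n-2}(C)}$.
Then
\begin{equation}\label{eq:end}
 v_{n-1}(C)^2\ge\frac{\tan\alpha}{F(\alpha)}\,
 \rho_1\rho_{n-1}v_{n-2}(C)v_n(C),
\end{equation}
with equality if and only if $C$ is circular.
\end{theorem}

Passing to $C^\circ$ gives the counterpart for $k=1$. If
$\Omega=C\cap\Sph$ is smooth, \eqref{eq:end} says that
$|\Omega|/|\partial\Omega|$ is at most the same quotient for the cap whose
mean curvature is the \emph{average} mean curvature of $\partial\Omega$. For
$n=3$ this reduces to the isoperimetric inequality on the $2$-sphere. For
$n\ge4$ we are not aware of an earlier proof.

\begin{theorem}[Equality cases]\label{thm:equality}
Under the hypotheses of Theorem~\ref{thm:remainder}, the following are
equivalent:
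\begin{enumerate}
\item[(a)] equality holds in \eqref{eq:FW};
\item[(b)] $R_k(C)=0$;
\item[(c)] $2\le k\le n-2$ and $C$ is circular.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:main} is strictly stronger than \eqref{eq:FW} whenever
\eqref{eq:FW} is not already an equality. Xiong and Zou \cite{XiongZou} have
recently described the equality cases of the Alexandrov--Fenchel inequality
for arbitrary convex bodies. Their theorem offers another starting point for
Theorem~\ref{thm:equality}; our proof does not use it.

Call $C$ \emph{proper} if both $C$ and $C^\circ$ have interior points. For
such cones the last two theorems merge into one chain of inequalities.

\begin{corollary}\label{cor:chain}
Let $n\ge3$ and let $C\subseteq\R^n$ be proper. For $0\le j\le n-1$ there is
a unique $\alpha_j\in(0,\pi/2)$ such that $v_{j+1}/v_j$ takes the same value
on $C$ and on $\Circ(\alpha_j)$. Unless $C$ is circular,
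\[
 \alpha_0>\alpha_1>\cdots>\alpha_{n-1}.
\]
Moreover, some $\Circ(\alpha)$ has the same statistical dimension
$\sum_jjv_j$ as $C$, and then
$\sum_jf(j)v_j(C)\le\sum_jf(j)v_j(\Circ(\alpha))$ for every convex
$f:\R\to\R$.
\end{corollary}

The last assertion, which shows that circular cones maximize the variance
at a given statistical dimension, can also be extracted from \cite{LWZ}.

The methods have the following antecedents. Lemma~\ref{lem:jacobian} is a
version of the formula for mixed volumes in terms of gradient maps; see
\cite{ADM}. Radial perturbations are a standard device in the dual
Brunn--Minkowski theory \cite{HLYZ}, and the second-order expansion of a
Brunn--Minkowski type inequality follows the idea of
\cite{BobkovLedoux,Colesanti}. Integration over inner parallel bodies is
classical in Euclidean space \cite[Section~7.5]{SchneiderConvexBodies}. For
smooth cones, the projected mixed volumes in Section~\ref{sec:equality} are
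the weighted curvature integrals that Xu \cite{Xu} interpreted in this way.

\section{Preliminaries}
A convex body is a nonempty compact convex set, and $h_K$ is its support
function. By Moreau's theorem \cite{Moreau}, $u=\Pi_Cu+\Pi_{C^\circ}u$ is the
only way to write $u$ as a sum of orthogonal vectors from $C$ and $C^\circ$.
We have $h_A=\|\Pi_C\cdot\|$ and $h_D=\|\Pi_{C^\circ}\cdot\|$, and by
\cite{TakemuraKuriki} and \cite[Section~3]{FuWang},
\begin{equation}\label{eq:set}
 tA+sD=\{h_A\le t,\ h_D\le s\}.
\end{equation}
Off $C^\circ$ the gradient of $h_A$ is $x(u)$. Off $C$ the gradient of $h_D$
is $y(u):=\Pi_{C^\circ}u/\|\Pi_{C^\circ}u\|$. Polarity exchanges $A$ with $D$
and $W_j$ with $W_{n-j}$. If $W_j>0$, then $\dim C\ge j$ and
$\dim C^\circ\ge n-j$. For proper cones all $W_j$ are positive. When $W_k>0$
we write
\[
 \Delta_k=1-\frac{W_{k-1}W_{k+1}}{W_k^2}
 =1-\rho_k\rho_{n-k}\frac{v_{k-1}(C)v_{k+1}(C)}{v_k(C)^2}.
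\]

We use the following facts from
\cite[Chapters~5 and~7]{SchneiderConvexBodies}, in which $\M$ is a tuple of
convex bodies of the appropriate length. The mixed area measure is
characterized by $nV(K,\M)=\int h_K\,dS(\M,\cdot)$, and it has barycenter
$0$. The Alexandrov--Fenchel inequality
$V(K,L,\M)^2\ge V(K,K,\M)V(L,L,\M)$ implies
\begin{equation}\label{eq:mink}
 V(K[j],\M)\,V(L[j],\M)^{j-1}\le V(K,L[j-1],\M)^j .
\end{equation}
For $j=n$ and bodies with interior points, equality in \eqref{eq:mink}
forces $K$ and $L$ to be homothetic. Finally
\cite[Section~7.4]{SchneiderConvexBodies}, for $\tau>0$,
\begin{equation}\label{eq:kernel}
 \begin{gathered}
 V(K,K,\M)=\tau V(K,L,\M)=\tau^2V(L,L,\M)>0\\
 \Longrightarrow\quad S(K,\M,\cdot)=\tau S(L,\M,\cdot).
 \end{gathered}
\end{equation}

Mixed discriminants of $m\times m$ matrices are defined by
$\det(tX+sY)=\sum_j\binom mjt^js^{m-j}\MD(X[j],Y[m-j])$. They are
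nonnegative for positive semidefinite $X,Y$. A prime on a Lipschitz map
denotes its derivative, which exists almost everywhere.

\begin{lemma}\label{lem:jacobian}
For convex bodies $K,L\subseteq\R^n$ and $0\le j\le n$,
\[
 V(K[j],L[n-j])=\int_{\R^n}\MD(\Pi_K'[j],\Pi_L'[n-j])\,du,
\]
and the integrand is nonnegative.
\end{lemma}

\begin{proof}
The map $\Pi_K$ is the gradient of the convex function
$\varphi_K(u)=\max_{z\in K}(\ip uz-\|z\|^2/2)$, which differs from $h_K$ by a
bounded function. In particular $\Pi_K'$ is positive semidefinite. For
$t,s>0$ let $\varphi=t\varphi_K+s\varphi_L$. The Lipschitz map
$\nabla\varphi$ takes values in $tK+sL$. It attains every interior point $z$
of this body, since $\varphi-\ip z\cdot$ is coercive. Its fibre over $z$ is
the subdifferential of the conjugate function $\varphi^*$ at $z$, so it is a
single point for almost every such $z$. The area formula gives
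$\vol_n(tK+sL)=\int\det(t\Pi_K'+s\Pi_L')\,du$. Now compare coefficients.
\end{proof}

\section{The local Takemura--Kuriki representation}\label{sec:local}
Put $J=\Pi_C'$, and let $m_j$ be the measure on $\R^n$ with density
$\MD(J[j],(I-J)[n-j])$. For $t,s>0$ the maps
$T_{t,s}=t\Pi_C+s\Pi_{C^\circ}$ satisfy $T_{t,s}T_{t',s'}=T_{tt',ss'}$ by
Moreau's theorem, so they are bi-Lipschitz. For a bounded Borel set $U$, the
area formula gives the first of the identities
\begin{equation}\label{eq:scaling}
 \vol_n(T_{t,s}U)=\sum_{j=0}^n\binom njt^js^{n-j}m_j(U),\qquad
 m_j(T_{t,s}U)=t^js^{n-j}m_j(U),
\end{equation}
and the second follows from the first and the composition rule. Taking
$U=A+D$ yields $m_j(A+D)=W_j$.

For $j\ge1$ we have $m_j(C^\circ)=0$, because $J=0$ almost everywhere on
$C^\circ$. The density of $m_0$ vanishes off $C^\circ$, because $J(u)$ fixes
$\Pi_Cu$. Hence \eqref{eq:local} holds, with $\Phi_j$ the image under $x$ of
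the restriction of $m_j$ to $A+D$. For $j\le n-1$ let $\Psi_j$ be the image
of the same restriction under $y$. Then $\Phi_j=W_j\mu_j$ and
$\Psi_j=W_j\nu_j$ whenever $W_j>0$.

Since $J=I$ on $\inte C$, the measures $\Phi_1,\ldots,\Phi_{n-1}$ are
concentrated on $\partial C$. Likewise $\Psi_1,\ldots,\Psi_{n-1}$ are
concentrated on $\partial C^\circ$. Suppose that $C$ has interior points.
The terms of order $0$ and $1$ in $s$ in \eqref{eq:local} are the local
volume and the local boundary area \cite[Section~4.2]{SchneiderConvexBodies},
so
\begin{equation}\label{eq:top}
 \Phi_n=\frac1n\,\Hm^{n-1}|_{C\cap\Sph},\qquad
 \Phi_{n-1}=\frac1{n(n-1)}\,\Hm^{n-2}|_{\partial C\cap\Sph},
\end{equation}
where $\Hm^m$ denotes Hausdorff measure.

\begin{proposition}\label{prop:area}
For $0\le j\le n-1$ we have $S(A[j],D[n-1-j],\cdot)=n(\Phi_{j+1}+\Psi_j)$.
Consequently, for every convex body $K$,
\begin{gather}
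 V(K,A[j],D[n-1-j])=\int h_K\,d\Phi_{j+1}+\int h_K\,d\Psi_j,
 \label{eq:first}\\
 \int x\,d\Phi_{j+1}(x)+\int y\,d\Psi_j(y)=0.\label{eq:bary}
\end{gather}
\end{proposition}

\begin{proof}
Let $t,s>0$. By \eqref{eq:set}, the boundary of $tA+sD$ is the union of
$\{h_A=t,\,h_D\le s\}$, where $x(u)\in C$ is an outer unit normal, and
$\{h_A\le t,\,h_D=s\}$, where $y(u)\in C^\circ$ is one. Almost every boundary
point has only one outer unit normal. So the surface area measure of $tA+sD$
is concentrated on $C\cup C^\circ$, and its value on a Borel set
$\beta\subseteq C\cap\Sph$ is
\[
 \Hm^{n-1}\{u:h_A(u)=t,\ h_D(u)\le s,\ x(u)\in\beta\}.
\]
This is a polynomial in $t$ and $s$. By the coarea formula for $h_A$, it is
the $t$-derivative of \eqref{eq:local}. Comparing coefficients gives
$S(A[j],D[n-1-j],\beta)=n\Phi_{j+1}(\beta)$. Polarity gives the part on
$C^\circ$.
\end{proof}

For $C=\Circ(\xi,\alpha)$ and $n\ge3$, we have $\ip\xi x=\cos\alpha$ on
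$\partial C\cap\Sph$ and $\ip\xi y=-\sin\alpha$ on
$\partial C^\circ\cap\Sph$. Thus \eqref{eq:bary}, \eqref{eq:top} and polarity
give
\begin{equation}\label{eq:circ}
 \frac{W_1}{W_0}=\frac1{F(\frac\pi2-\alpha)},\qquad
 \frac{W_{j+1}}{W_j}=\tan\alpha\quad(1\le j\le n-2),\qquad
 \frac{W_n}{W_{n-1}}=F(\alpha).
\end{equation}
Inserting the factor $\cos\theta/\cos\alpha$ in the integral defining $F$
shows that $F(\alpha)<\tan\alpha$. Hence
$F'=n-1-(n-2)F\cot\alpha>1$, and all the ratios in \eqref{eq:circ} increase
strictly with $\alpha$.

Next we perturb $A$. For a $1$-Lipschitz function $g$ on $\Sph$ and
$\eps\in\R$, let
\[
 A_\eps=\operatorname{conv}\bigl(\{0\}\cup\{e^{\eps g(x)}x:x\in C\cap\Sph\}\bigr).
\]

\begin{lemma}\label{lem:radial}
If $1\le j\le n$ and $W_j>0$, then
\begin{align}
 V(A_\eps[j],D[n-j])&\ge W_j\int e^{j\eps g}\,d\mu_j,\label{eq:lower}\\
 V(A_\eps,A[j-1],D[n-j])&\le W_j\,e^{\eps^2/2}\int e^{\eps g}\,d\mu_j .
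 \label{eq:upper}
\end{align}
In particular, as $\eps\to0$,
\begin{equation}\label{eq:variation}
 V(A_\eps[j],D[n-j])=W_j\Bigl(1+j\eps\int g\,d\mu_j+O(\eps^2)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\{u\notin C^\circ:h_A(u)\le e^{\eps g(x(u))},\ h_D(u)\le1\}$. For
$u\in U$ we have $\Pi_Cu\in A_\eps\subseteq C$ and
$\Pi_{C^\circ}u\in D\subseteq C^\circ$. Therefore $\Pi_{A_\eps}=\Pi_C$ and
$\Pi_D=\Pi_{C^\circ}$ on $U$, and the derivatives agree almost everywhere on
$U$. Lemma~\ref{lem:jacobian} gives $V(A_\eps[j],D[n-j])\ge m_j(U)$. By
\eqref{eq:scaling},
$m_j\{0<h_A\le r,\ h_D\le1,\ x\in\beta\}=r^j\Phi_j(\beta)$ for all $r>0$ and
all Borel sets $\beta$. Hence $m_j(U)=\int e^{j\eps g}\,d\Phi_j$, which is
\eqref{eq:lower}.

Since $0\in A_\eps\subseteq C$, the function $h_{A_\eps}$ vanishes on
$C^\circ$. If $x,z\in C\cap\Sph$ are at geodesic distance $\theta$, then
$\cos\theta\le e^{-\theta^2/2}$ gives
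\[
 e^{\eps g(z)}\ip zx\le e^{\eps g(x)+|\eps|\theta-\theta^2/2}
 \le e^{\eps g(x)+\eps^2/2}.
\]
So $h_{A_\eps}\le e^{\eps g+\eps^2/2}$ on $C\cap\Sph$, and \eqref{eq:upper}
follows from \eqref{eq:first}. The lower bound in \eqref{eq:variation} comes
from \eqref{eq:lower}, and the upper bound from \eqref{eq:mink} and
\eqref{eq:upper}.
\end{proof}

\section{The strengthened inequalities}\label{sec:ineq}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
By \eqref{eq:FW}, $W_k>0$ and $\Delta_k\ge0$. By polarity it suffices to
prove $k\,d_W(\mu_k,\mu_{k+1})^2\le\Delta_k$. Let $g$ be $1$-Lipschitz with
$\int g\,d\mu_{k+1}=0$ and $b:=\int g\,d\mu_k>0$. We must show that
$kb^2\le\Delta_k$.

Put $N=k+1$, $\tau=W_{k+1}/W_k$ and $\sigma^2=\int g^2\,d\mu_{k+1}$. For
$c,\eps>0$ let $K=A_\eps+c\eps\tau D$. Apply \eqref{eq:mink} to $K$ and $A$,
with $j=N$ and $\M=D[n-N]$. Using \eqref{eq:upper}, we obtain as
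$\eps\downarrow0$
\begin{align*}
 \frac{V(K[N],D[n-N])}{W_N}
 &\le\Bigl(e^{\eps^2/2}\int e^{\eps g}\,d\mu_N+c\eps\Bigr)^N\\
 &=1+Nc\eps+\frac N2\bigl(1+\sigma^2+kc^2\bigr)\eps^2+O(\eps^3).
\end{align*}
For a lower bound, expand $V(K[N],D[n-N])$ by multilinearity and keep the
terms with $k+1$, $k$ and $k-1$ copies of $A_\eps$. The others are
nonnegative. Estimate the first two terms by \eqref{eq:lower}. For the third,
use $A_\eps\supseteq e^{-\eps\max|g|}A$ and
$\tau^2W_{k-1}/W_{k+1}=1-\Delta_k$. This gives
\begin{align*}
 &\frac{V(K[N],D[n-N])}{W_N}\\
 &\quad\ge\int e^{N\eps g}\,d\mu_N+Nc\eps\int e^{k\eps g}\,d\mu_k
   +\frac{Nk}2c^2\eps^2(1-\Delta_k)+O(\eps^3)\\
 &\quad=1+Nc\eps+\frac N2\bigl(N\sigma^2+2kcb+kc^2(1-\Delta_k)\bigr)\eps^2
   +O(\eps^3).
\end{align*}
Comparison of the coefficients of $\eps^2$ yields
\[
 k\sigma^2+2kcb\le1+kc^2\Delta_k .
\]
The choice $c=1/(kb)$ gives $2\le1+\Delta_k/(kb^2)$, as required.
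\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
By \eqref{eq:TK}, $\tan\alpha=W_{n-1}/W_{n-2}$, and \eqref{eq:end} is
equivalent to
\begin{equation}\label{eq:endW}
 W_n\le F(\alpha)\,W_{n-1}.
\end{equation}
The hypothesis implies that $C$ has interior points and is neither $\R^n$
nor a half-space. For $z\in C$ let $d(z)$ be the distance from $z$ to
$\partial C$, and define $r\in(0,\pi/2]$ by $\sin r=\max_Ad$. For
$0\le t\le r$ put
\[
 C_t=\{z:z+(\sin t)B^n\subseteq C\},\qquad K_t=C_t\cap B^n .
\]
Each $K_t$ is a convex body, and it has interior points when $t<r$.

Let $z\in K_t$. For $y\in C^\circ\cap\Sph$ we have $z+(\sin t)y\in C$, so
$\ip zy\le-\sin t$. Every $x\in\partial C\cap\Sph$ is orthogonal to some such
$y$, and therefore $\ip zx^2\le1-\sin^2t$. Thus
\begin{equation}\label{eq:support}
 h_{K_t}\le\cos t\ \text{ on }\partial C\cap\Sph,\qquad
 h_{K_t}\le-\sin t\ \text{ on }C^\circ\cap\Sph .
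\end{equation}
Since $\Phi_{n-1}$ is concentrated on $\partial C$, formula \eqref{eq:first}
gives
\[
 0\le V(K_t,A[n-2],D)\le W_{n-1}\cos t-W_{n-2}\sin t
 =W_{n-1}\frac{\sin(\alpha-t)}{\sin\alpha}.
\]
In particular $r\le\alpha$. By \eqref{eq:mink},
\begin{equation}\label{eq:inner}
 V(K_t[n-1],D)\le W_{n-1}
 \Bigl(\frac{\sin(\alpha-t)}{\sin\alpha}\Bigr)^{n-1}.
\end{equation}

Because $C_t+C\subseteq C_t$, all outer unit normals of $C_t$ lie in
$C^\circ$, where $h_D=1$. As $h_D\ge0$ everywhere, it follows for $0<t<r$
that
\[
 \Hm^{n-1}(\partial C_t\cap\inte B^n)
 \le\int h_D\,dS(K_t[n-1],\cdot)=nV(K_t[n-1],D).
\]
The sets $\partial C_t$ are the level sets $\{d=\sin t\}$, and
$\|\nabla d\|=1$ almost everywhere in $C$. The coarea formula and
\eqref{eq:inner} now give
\begin{equation}\label{eq:coarea}
 W_n=\vol_n(A)\le\frac{nW_{n-1}}{\sin^{n-1}\alpha}
 \int_0^r\sin^{n-1}(\alpha-t)\cos t\,dt .
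\end{equation}
Enlarge the range of integration to $[0,\alpha]$. The substitution
$\theta=\alpha-t$ and the reduction formula for $\int\sin^n$ show that
\begin{align*}
 n\int_0^\alpha\sin^{n-1}(\alpha-t)\cos t\,dt
 &=\cos\alpha\sin^n\alpha+n\sin\alpha\int_0^\alpha\sin^n\theta\,d\theta\\
 &=(n-1)\sin\alpha\int_0^\alpha\sin^{n-2}\theta\,d\theta .
\end{align*}
This proves \eqref{eq:endW}.

Circular cones give equality by \eqref{eq:circ}. Conversely, equality forces
$r=\alpha$ in \eqref{eq:coarea}. Since $d$ is positively homogeneous,
$K_\alpha$ then contains a unit vector $\xi$, and so
$\Circ(\xi,\alpha)\subseteq C$. By \eqref{eq:bary} and \eqref{eq:support},
\[
 0=\int\ip\xi x\,d\Phi_{n-1}+\int\ip\xi y\,d\Psi_{n-2}
 \le W_{n-1}\cos\alpha-W_{n-2}\sin\alpha=0 .
\]
Hence $\ip\xi x=\cos\alpha$ for $\Phi_{n-1}$-almost every $x$, and by
\eqref{eq:top} for every $x\in\partial C\cap\Sph$. Being neither $\R^n$ nor
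a half-space, $C$ is the convex hull of its boundary. Therefore
$C\subseteq\Circ(\xi,\alpha)$.
\end{proof}

\section{Equality cases and limits}\label{sec:equality}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Formula \eqref{eq:circ} shows that (c) implies (a), and
Theorem~\ref{thm:remainder} shows that (a) implies (b). Assume (b), that is,
$\mu_k=\mu_{k+1}$ and $\nu_k=\nu_{k-1}$. By \eqref{eq:top}, $\mu_n$ gives no
mass to $\partial C$, while $\mu_{n-1}$ is concentrated there. So
$k\ne n-1$, and by polarity $k\ne1$. It remains to prove that $C$ is
circular.

\smallskip\noindent\emph{Step 1: $\Delta_k=0$ and $C$ is proper.}
Let $L=C\cap(-C)$. Since $W_{k-1}>0$, we have $\dim L<k$. On the set where
$\Pi_Cu\in L$, the maps $\Pi_C$ and $\Pi_L$ agree. So $J$ has rank less than
$k$ almost everywhere on this set, and $\mu_k(L\cap\Sph)=0$. A relative
interior point of $-C^\circ$ has positive inner product with every point of
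$C\setminus L$. Hence the barycenter $\bar x$ of $\mu_k$ is nonzero. If
$\bar y$ is the barycenter of $\nu_k$, then (b) and \eqref{eq:bary} give
\[
 W_{k+1}\bar x=-W_k\bar y,\qquad W_k\bar x=-W_{k-1}\bar y .
\]
Thus $\tau:=W_{k+1}/W_k=W_k/W_{k-1}$, which means that $\Delta_k=0$.

By the duplication formula,
$\rho_l=\Gamma(\frac l2)\Gamma(\frac l2+1)/\Gamma(\frac{l+1}2)^2$. This is
strictly decreasing in $l$, because $(\log\Gamma)''$ is strictly decreasing.
Suppose that $m=\dim C<n$. Then $m\ge k+1$, and intrinsic volumes do not
depend on the ambient space. So \eqref{eq:FW} holds with the larger constant
$\rho_k\rho_{m-k}$, contradicting $\Delta_k=0$. The same argument applies to
$C^\circ$.

\smallskip\noindent\emph{Step 2: three consecutive measures coincide.}
By the Alexandrov--Fenchel inequality, the function
\[
 \eps\longmapsto\log\frac{V(A_\eps[k],D[n-k])^2}
 {V(A_\eps[k-1],D[n-k+1])\,V(A_\eps[k+1],D[n-k-1])}
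\]
is nonnegative. It vanishes at $\eps=0$, so its derivative there is zero for
every $g$. By \eqref{eq:variation} this says that
$2k\mu_k=(k-1)\mu_{k-1}+(k+1)\mu_{k+1}$. Using $k\ge2$, and then polarity
together with $n-k\ge2$, we get
\begin{equation}\label{eq:three}
 \mu_{k-1}=\mu_k=\mu_{k+1},\qquad \nu_{k-1}=\nu_k=\nu_{k+1}.
\end{equation}

\smallskip\noindent\emph{Step 3: projection to a hyperplane.}
The interiors of $C$ and $-C^\circ$ meet, since a vector separating them
would lie in $C\cap C^\circ=\{0\}$. Choose a unit vector $\xi$ in both
interiors. Then $\ip\xi\cdot$ is positive on $C\cap\Sph$ and negative on
$C^\circ\cap\Sph$. Let $\hat A,\hat D$ be the orthogonal projections of $A,D$
onto $E=\xi^\perp$, and let $w_j=V_E(\hat A[j],\hat D[n-1-j])$ be their mixed
volumes in $E$. The projection formula
\cite[Section~5.3]{SchneiderConvexBodies}, \eqref{eq:first} and
\eqref{eq:bary} give
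\[
 \frac{w_j}n=V([0,\xi],A[j],D[n-1-j])
 =W_{j+1}\int\ip\xi x\,d\mu_{j+1}=-W_j\int\ip\xi y\,d\nu_j .
\]
By \eqref{eq:three}, the positive numbers $w_{k-2},w_{k-1},w_k,w_{k+1}$ form
a geometric progression with ratio $\tau$.

The support functions of $\hat A$ and $\hat D$ are the restrictions of $h_A$
and $h_D$ to $E$. On $E\setminus\{0\}$ they are positive and have locally
Lipschitz gradients, because $E$ meets $C\cup C^\circ$ only in $0$. For almost
every $u\in E\cap\Sph$, let $H_A,H_D$ be their Hessians, regarded as positive
semidefinite forms on the $(n-2)$-dimensional space $E\cap u^\perp$. By the
area formula, the mixed area measure $S_E(\hat A[j],\hat D[n-2-j],\cdot)$ has
the density
\[
 p_j=\MD(H_A[j],H_D[n-2-j]),\qquad 0\le j\le n-2 .
\]
Put $Z_j=p_j-\tau p_{j-1}$ for $1\le j\le n-2$. Integrating over $E\cap\Sph$,
we have
\begin{equation}\label{eq:Z}
 \int h_AZ_j=(n-1)(w_{j+1}-\tau w_j),\qquad
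 \int h_DZ_j=(n-1)(w_j-\tau w_{j-1}).
\end{equation}
Two applications of \eqref{eq:kernel} in $E$ show that $Z_{k-1}=Z_k=0$ almost
everywhere.

\smallskip\noindent\emph{Step 4: all $Z_j$ vanish.}
Differentiating $h_A^2+h_D^2=\|u\|^2$ twice on $E$ gives
\[
 (h_AH_A+h_DH_D)(\zeta,\zeta)
 =\|\zeta\|^2-\ip{x(u)}\zeta^2-\ip{y(u)}\zeta^2 .
\]
The orthonormal vectors $x(u),y(u)$ span a plane that meets $E$ in the line
$\R u$. So this form is positive definite on $E\cap u^\perp$. By simultaneous
diagonalization, $P(t,s)=\det(tH_A+sH_D)$ is a product of $n-2$ nonzero real
linear forms.

Consider a point where $Z_j=Z_{j+1}=0$. If $p_j=0$, then
$p_{j-1}=p_{j+1}=0$. If $p_j>0$, then
$\partial_t^{j-1}\partial_s^{n-3-j}P$ is a positive multiple of
$(\tau t+s)^2$. By Rolle's theorem, a multiple zero of the derivative of a
real-rooted polynomial is a zero of the polynomial itself, with multiplicity
one higher. Hence $P$ is a multiple of $(\tau t+s)^{n-2}$, and every $Z_i$
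vanishes at this point. (This is the equality case of Newton's inequalities.)
In both cases
\[
 Z_{j+2}\ge0\qquad\text{and}\qquad Z_{j-1}\le0,
\]
whenever these are defined.

Now suppose that $Z_j=Z_{j+1}=0$ almost everywhere. By \eqref{eq:Z},
\[
 \int h_DZ_{j+2}=\int h_AZ_{j+1}=0,\qquad \int h_AZ_{j-1}=\int h_DZ_j=0 .
\]
As $h_A,h_D>0$ on $E\cap\Sph$, the functions $Z_{j+2}$ and $Z_{j-1}$ vanish
almost everywhere too. Induction from $j=k-1$ proves that all $Z_j$ vanish.

\smallskip\noindent\emph{Step 5: $C$ is circular.}
By \eqref{eq:Z}, $w_j=\tau^jw_0$ for $0\le j\le n-1$. The equality case of
\eqref{eq:mink} in $E$ shows that $\hat A$ is a translate of $\tau\hat D$.
Taking gradients of the support functions, we see that the projection of
$x(u)-\tau y(u)$ onto $E$ is independent of $u\in E\setminus\{0\}$. This
vector has length $\sqrt{1+\tau^2}$ and positive $\xi$-component, so it is
itself a constant $q$.

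Every orthogonal pair $x\in C\cap\Sph$, $y\in C^\circ\cap\Sph$ occurs as
$x(u),y(u)$, namely for $u=-\ip\xi y\,x+\ip\xi x\,y$. Therefore $\ip qx=1$ on
$\partial C\cap\Sph$ and $\ip qy=-\tau$ on $\partial C^\circ\cap\Sph$. Put
$C'=\Circ(q/\|q\|,\arctan\tau)$. Taking convex hulls of the boundaries gives
$C\subseteq C'$ and $C^\circ\subseteq(C')^\circ$. Hence $C=C'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
By \eqref{eq:circ}, we have $\tan\alpha_j=W_{j+1}/W_j$ for $1\le j\le n-2$.
The function $F$ increases continuously from $0$. So \eqref{eq:endW} shows
that $\alpha_{n-1}$ exists, is unique, and is at most $\alpha_{n-2}$.
Polarity gives the same for $\alpha_0$, with $\alpha_0\ge\alpha_1$. The other
inequalities of the chain are \eqref{eq:FW}. By Theorems~\ref{thm:end}
and~\ref{thm:equality}, all of them are strict unless $C$ is circular.

The statistical dimension is the Gaussian mean of $\|\Pi_C\cdot\|^2$
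\cite{ALMT}, so it is continuous and monotone in the cone. A proper cone lies
between two circular cones, and hence $\alpha$ exists. Put
$r_j=v_j(C)/v_j(\Circ(\alpha))$. Then $r_{j+1}\ge r_j$ exactly when
$\alpha_j\ge\alpha$. So $(r_j)$ is unimodal, and $\{j:r_j>1\}$ is an
interval. Choose an affine function $\ell$ with $f\le\ell$ on this interval
and $f\ge\ell$ at the remaining integers of $[0,n]$. The two distributions
have the same mass and mean. Thus
\[
 \sum_jf(j)\bigl(v_j(C)-v_j(\Circ(\alpha))\bigr)
 =\sum_j(f-\ell)(j)\,(r_j-1)\,v_j(\Circ(\alpha))\le0 ,
\]
which is the cut criterion of Karlin and Novikoff \cite{KarlinNovikoff}.
\end{proof}

\medskip
\noindent\emph{Limits of further improvement.}
By \eqref{eq:circ}, the constant $\rho_k\rho_{n-k}$ cannot be increased for
$2\le k\le n-2$. An improvement in this range must therefore depend on the
cone, as $R_k(C)$ does. At the ends, \eqref{eq:end} is attained for every
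value of $\alpha$, so $\tan\alpha/F(\alpha)$ cannot be replaced by a larger
function of $\alpha$.

Nor can $R_k$ be multiplied by an absolute constant greater than $1$ in
\eqref{eq:main}. Take $n\ge3$, $k=n-1$ and $C=\Circ(\alpha)$, and let
$\alpha\to0$. Then
\[
 \Delta_{n-1}=1-\frac{F(\alpha)}{\tan\alpha}=\frac{\alpha^2}{n+1}+O(\alpha^4).
\]
Testing with the geodesic distance to $\partial C\cap\Sph$ gives
$d_W(\mu_{n-1},\mu_n)\ge(1+o(1))\,\alpha/n$. Consequently
\[
 \liminf_{\alpha\to0}\frac{R_{n-1}(\Circ(\alpha))}{\Delta_{n-1}}
 \ge1-\frac1{n^2},
\]
and the right-hand side tends to $1$ as $n\to\infty$.

\end{document}
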